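\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\rv}[1]{\mathbf{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An Elementary Proof of a Finite-SNR Upper Bound on the Sum-Rate
Capacity of Rayleigh Block-Fading Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the finite-SNR upper bound of Devassy
\emph{et al.} on the sum-rate capacity of Rayleigh block-fading multiple-access
channels without \emph{a priori} channel state information. The proof uses no
structure theorem for the optimal input, no Jacobian of the singular value
decomposition, no volumes of matrix manifolds, and no Wishart eigenvalue
densities. It rests on one trace inequality and on a scalar Beta integral. All
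antenna configurations and all SNR values are covered by the same argument, and
every term of the original bound is recovered. The argument also sharpens the
bound: the expected largest eigenvalue of a Wishart matrix, which appears in
it, can be replaced by the coherence interval minus the number of transmit
antennas.
\end{abstract}

\section{Introduction}
In the uplink of a wireless network, several terminals share a multiple-access
channel (MAC) whose fading is initially unknown to everyone. Learning the
fading consumes part of each coherence interval. The capacity without
\emph{a priori} channel state information (CSI) accounts for this cost. We study
it for Rayleigh block fading with $n$ transmit antennas in total, $r$ receive
antennas, and coherence interval $\tau$.

Most of what is known concerns a single user. Marzetta and Hochwald~\cite{MH}
showed that one may restrict the input to the product of a diagonal matrix and
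an independent isotropic matrix with orthonormal rows. Zheng and Tse~\cite{ZT}
found the capacity prelog and, for $\tau\ge n+r$, the constant term of the
high-SNR expansion. Yang, Durisi, and Riegler~\cite{YDR} extended the expansion
to shorter coherence intervals by means of the duality bound~\cite{LM}. Their
auxiliary output density is specified through the singular value decomposition
(SVD) of the output. It has since been used at finite blocklength as
well~\cite{QK}.

At finite SNR, a duality bound for single-antenna channels appears
in~\cite{YDKP}. Devassy, Durisi, \"Ostman, Yang, Eftimov, and
Utkovski~\cite[Thm.~1]{DDOYEU} obtained one for the multiple-antenna MAC, and
this theorem is our subject.\footnote{The companion lower bound
in~\cite{DDOYEU}, which evaluates the mutual information of a particular input,
is not considered here.} Its proof first invokes the structure theorem
of~\cite{MH}. It then assembles the density of~\cite{YDR} from the Jacobian of
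the SVD, the volumes of two matrix manifolds, and two Wishart singular value
densities. Finally, it estimates a ratio of Vandermonde determinants, bounds
the small singular values as in~\cite[p.~377]{ZT}, and bounds the large ones
with the inequalities of Weyl and Jensen.

Ngo, Yang, and Guillaud gave simpler converse arguments for the
prelog~\cite{NYG18,NYG20}, using a genie for single-antenna users and the SVD
Jacobian for multiple antennas. These arguments do not yield the finite-SNR
bound. We know of no proof of that bound other than the original one.

\subsubsection*{Contributions}
We apply duality with an explicit function $q$ of the output, given
in~\eqref{eq:q}. Two estimates are needed.
\begin{itemize}
\item \emph{The integral of $q$ is at most one} (Lemma~\ref{lem:mass}). We
estimate a single integral in two ways, by rescaling one block of the matrix
and by applying a random rotation. These two computations produce the two
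constants in the bound, and they replace all the random-matrix formulas listed
above.
\item \emph{The mean of $-\log q$ is controlled by $\log x\le x-1$}
(Lemma~\ref{lem:mean}). Once the logarithm is linearized, one trace inequality
handles the large and the small singular values together. The result is
stronger than the two separate estimates used in~\cite{DDOYEU}.
\end{itemize}

Several ingredients are not ours. The use of duality and of a Lagrange
multiplier follows~\cite{YDKP,DDOYEU}. The function $q$ is implicit
in~\cite[App.~B]{DDOYEU}, where it is reached as a pointwise lower bound on the
density of~\cite{YDR}. Projecting onto the column space of the signal block is
the device of~\cite[p.~377]{ZT}. The trace inequality goes back to von
Neumann~\cite{vN} and Fan~\cite{Fan}. The random-rotation step is Laplace's
method for an integral of Itzykson--Zuber type~\cite{IZ}, and recovering a
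Jacobian factor from the mass near a zero set is the idea behind the Kac--Rice
formula. No result of these works is assumed in the proofs.

\subsubsection*{Notation}
Random quantities are set in boldface, $\dag$ is the conjugate transpose,
$\|\cdot\|$ is the Frobenius norm, and logarithms are natural. A random matrix
is \emph{standard Gaussian} if its entries are i.i.d.\ $\CN(0,1)$. Integrals
over matrices are with respect to Lebesgue measure. For $Y\in\CC^{r\times\tau}$,
the eigenvalues of $YY^\dag$ are $s_1\ge\dots\ge s_r$. We put
$\gamma(k)=\prod_{i=1}^k\Gamma(i)$, with $\gamma(0)=1$. The set of $n\times n$
diagonal matrices with positive, strictly decreasing diagonal entries is
$\mathcal D$.

\section{System Model}
User $i$ has $n_i$ antennas and sends $\rv X_i\in\CC^{n_i\times\tau}$ in one
coherence interval. Let $n=\sum_i n_i$, and stack the $\rv X_i$ into
$\rv X\in\CC^{n\times\tau}$. The receiver observes
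\begin{equation}\label{eq:channel}
\rv Y=\rv S\rv X+\rv W ,
\end{equation}
where $\rv S\in\CC^{r\times n}$ and $\rv W\in\CC^{r\times\tau}$ are standard
Gaussian and $\rv S,\rv W,\rv X$ are independent. As in~\cite{DDOYEU}, we take
$\tau\ge\max(n,r)$. For $\rho>0$, the sum-rate capacity is
\[
C(\rho)=\frac1\tau\sup I(\rv X;\rv Y),
\]
the supremum being over independent $\rv X_i$ with
$\Ex\|\rv X_i\|^2\le\tau n_i\rho/n$. The only property of the input that we
shall use is
\begin{equation}\label{eq:power}
\Ex\|\rv X\|^2\le\tau\rho .
\end{equation}

We abbreviate
\[
\ell=\min(n,r),\qquad p=\max(n,r),\qquad m=\tau-n,\qquad \beta=\tau\rho/n .
\]
If $r>\ell$, then $\ell=n$ and $m=\tau-\ell$. Hence
$(r-\ell)m=(r-\ell)(\tau-\ell)$ in all cases. When $m=0$, terms carrying the
factor $m$ are read as zero.

\section{Bound on Capacity}
The bound involves two constants. The first is
\begin{equation}\label{eq:c}
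c=\frac{\gamma(r-\ell)\gamma(\tau-\ell)\gamma(n)}{\gamma(\tau)\gamma(p-\ell)}
 =\prod_{i=1}^{\ell}\frac{\Gamma(n-i+1)}{\Gamma(\tau-i+1)} ,
\end{equation}
where the two forms agree because
$\gamma(p-\ell)=\gamma(n-\ell)\gamma(r-\ell)$. To define the second, let
$\rv A\in\CC^{r\times n}$ have i.i.d.\ $\CN(0,\beta)$ entries, and let
$\rv N\in\CC^{(r-\ell)\times m}$ be an independent standard Gaussian matrix.
Then $\kappa>0$ denotes the probability that the smallest nonzero singular value
of $\rv A$ exceeds the largest singular value of $\rv N$. If $r=\ell$, then
$\rv N$ is empty and $\kappa=1$.

In the duality bound we shall use the function, defined for almost every $Y$,
\begin{equation}\label{eq:q}
q(Y)=\frac{\varphi(Y)}{c\,\kappa}\prod_{i\le\ell}s_i^{-m},
\qquad
\varphi(Y)=\frac{1}{\pi^{r\tau}\beta^{rn}}
\exp\Bigl(-\frac1\beta\sum_{i\le\ell}s_i-\sum_{i>\ell}s_i\Bigr).
\end{equation}

\begin{thm}\label{thm:ub}
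For every $\theta\ge\tau-n$, the sum-rate capacity of the MAC~\eqref{eq:channel}
satisfies
\begin{equation}\label{eq:bound}
C(\rho)\le u_\theta(\rho)
+\frac1\tau\inf_{\lambda\ge0}\,\sup_{D\in\mathcal D}g_\theta(D,\lambda),
\end{equation}
where
\begin{align*}
u_\theta(\rho)={}&-r+\frac{rn}{\tau}\log\frac{\tau\rho}{n}
+\frac{\log c+\log\kappa}{\tau}+\frac{nr}{\tau\rho}
+\frac{(r-\ell)(\tau-\ell)}{\tau}-\frac{(\tau-n)(r-\ell)}{\tau}\log\theta,\\
g_\theta(D,\lambda)={}&\frac{nr\tr D^2}{\tau\rho}
+(\tau-n)\,\Ex\log\det\bigl(\rv G(I_n+D^2)\rv G^\dag+\theta I_r\bigr)\\
&-r\log\det(I_n+D^2)+\lambda(\tau\rho-\tr D^2),
\end{align*}
and $\rv G\in\CC^{r\times n}$ is standard Gaussian.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:proof}.\end{IEEEproof}

Let $\mu$ be the expected squared largest singular value of a standard Gaussian
$r\times(\tau-n)$ matrix. This singular value is at least the norm of the first
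row, so $\mu\ge\tau-n$. The choice $\theta=\mu$ is therefore allowed, and it
gives exactly~\cite[Thm.~1]{DDOYEU}.

The best choice is $\theta=\tau-n$. Indeed, if $\rv a_1,\dots,\rv a_\ell$ are
the nonzero eigenvalues of $\rv G(I_n+D^2)\rv G^\dag$, the terms of
$\tau u_\theta+g_\theta$ that involve $\theta$ add up to
$m\,\Ex\sum_{i\le\ell}\log(\rv a_i+\theta)$, which increases with $\theta$. For
$r\le n$, this improvement also follows from the concavity of $\log\det$, used
as in~\cite{NYG20}. Lemma~\ref{lem:mean} provides it for $r>n$ as well.

\section{Conclusion}
The finite-SNR upper bound of~\cite{DDOYEU} can be proved without any joint
eigenvalue density. The Gamma factors in it are the normalizing constants of
$\ell$ scalar Beta laws. The probability $\kappa$ is the probability that the
signal block of a block-diagonal Gaussian matrix holds its $\ell$ largest
singular values. The constant $\mu$ is not needed, and replacing it by $\tau-n$
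can only tighten the bound.

\appendices
\section{Preliminary Results}
Throughout, we split an $r\times\tau$ matrix as $Y=[A\;\,H]$, where $A$ has $n$
columns and $H$ has $m$ columns. If $m=0$, then $\ell=r$, $c=\kappa=1$, and $q$
is the density of a matrix with i.i.d.\ $\CN(0,\beta)$ entries.
Lemmas~\ref{lem:mass} and~\ref{lem:mean} are then trivial, so we assume $m\ge1$
in their proofs.

\subsection{A Trace Inequality}
The following classical fact~\cite{vN,Fan} is used once in each of the other two
lemmas.

\begin{lem}\label{lem:trace}
If $K\in\CC^{r\times r}$ is Hermitian with eigenvalues $k_1\le\dots\le k_r$,
then $\sum_{i=1}^r k_is_i\le\tr(KYY^\dag)$.
\end{lem}
\begin{IEEEproof}
Let $d_1,\dots,d_r$ be the diagonal entries of $YY^\dag$ in the corresponding
orthonormal eigenbasis of $K$. By the spectral theorem, $d_1+\dots+d_j$ is a
linear combination of $s_1,\dots,s_r$ with weights in $[0,1]$ that sum to $j$.
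It is thus at most $s_1+\dots+s_j$, with equality for $j=r$. Summation by parts
gives
\[
\sum_{i=1}^r k_i(d_i-s_i)
=\sum_{j<r}(k_{j+1}-k_j)\sum_{i\le j}(s_i-d_i)\ge0 .
\]
\end{IEEEproof}

\subsection{The Integral of the Auxiliary Function}
\begin{lem}\label{lem:mass}
The function $q$ in~\eqref{eq:q} satisfies $\int q(Y)\,dY\le1$.
\end{lem}
\begin{IEEEproof}
Let $\delta(Y)$ be the energy of the $\ell$ dominant modes of $Y$ minus the
energy of its first $n$ columns. For $t\ge1$, we set
\[
\delta(Y)=\sum_{i\le\ell}s_i-\|A\|^2,\qquad
J_t=t^{\ell m}\int\varphi(Y)\,e^{-t\delta(Y)}\,dY .
\]
Since $\kappa>0$, it suffices to show that
\begin{equation}\label{eq:squeeze}
\kappa\int q(Y)\,dY\;\le\;\liminf_{t\to\infty}J_t
\qquad\text{and}\qquad
\limsup_{t\to\infty}J_t\;\le\;\kappa .
\end{equation}

\emph{Rescaling.} Almost every $A$ has rank $\ell$. For such $A$, the
Gram--Schmidt process gives a unitary matrix $V_A$ whose first $\ell$ columns
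span the column space of $A$. Substitute
\[
H=V_A\begin{bmatrix}Z/\sqrt t\\ N\end{bmatrix},
\qquad Z\in\CC^{\ell\times m},\quad N\in\CC^{(r-\ell)\times m},
\]
and write $Y_t$ for the resulting matrix $[A\;\,H]$. This substitution absorbs
the factor $t^{\ell m}$, because $t^{\ell m}dH=dZ\,dN$. Let $\Pi$ be the
orthogonal projection onto the column space of $A$. Lemma~\ref{lem:trace} with
$K=-\Pi$ gives $\sum_{i\le\ell}s_i\ge\|\Pi Y_t\|^2=\|A\|^2+\|Z\|^2/t$, that is,
\[
\varepsilon_t:=\delta(Y_t)-\|Z\|^2/t\ge0 .
\]
Using $\sum_{i=1}^r s_i=\|A\|^2+\|H\|^2$, we can now bound the exponent in
$J_t$:
\begin{align*}
\frac1\beta\sum_{i\le\ell}s_i+\sum_{i>\ell}s_i+t\delta
&=\frac{\|A\|^2}{\beta}+\|H\|^2+\Bigl(t-1+\frac1\beta\Bigr)\delta\\
&\ge\frac{\|A\|^2}{\beta}+\|N\|^2+\|Z\|^2+(t-1)\varepsilon_t .
\end{align*}
Therefore $J_t\le\Ex\,e^{-(t-1)\boldsymbol\varepsilon_t}$, where $\rv A$ and
$\rv N$ are as in the definition of $\kappa$ and $\rv Z$ is an independent
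standard Gaussian matrix.

As $t\to\infty$, the eigenvalues of $Y_tY_t^\dag$ tend to the $\ell$ nonzero
eigenvalues of $AA^\dag$ together with the eigenvalues of $NN^\dag$. Suppose
that the largest singular value of $N$ exceeds the smallest nonzero singular
value of $A$. Then the $\ell$ largest of these limits sum to more than
$\|A\|^2$, so $\varepsilon_t$ has a positive limit and
$e^{-(t-1)\varepsilon_t}\to0$. This event has probability $1-\kappa$, since
ties have probability zero. As $e^{-(t-1)\varepsilon_t}\le1$ always, dominated
convergence gives the second inequality in~\eqref{eq:squeeze}.

\emph{Random rotation.} Let $\rv U$ be a uniformly distributed $\tau\times\tau$
unitary matrix. The map $Y\mapsto YU$ preserves both $\varphi$ and Lebesgue
measure, so
\begin{equation}\label{eq:average}
J_t=\int\varphi(Y)\;t^{\ell m}\,\Ex\,e^{-t\delta(Y\rv U)}\,dY .
\end{equation}
Fix $Y$ of rank $r$, and write $Y=\sum_i\sqrt{s_i}\,y_iv_i$ with orthonormal
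columns $y_i$ and orthonormal rows $v_i$. Put $\rv w_i=v_i\rv U$, and let
$\rv b_i$ be the squared norm of the last $m$ entries of $\rv w_i$. The first
$n$ columns of $Y\rv U$ have squared norm $\sum_{i=1}^r s_i(1-\rv b_i)$, whence
\begin{equation}\label{eq:deltab}
\delta(Y\rv U)\le\sum_{i\le\ell}s_i\rv b_i .
\end{equation}

Let $i\le\ell$. Given $\rv w_1,\dots,\rv w_{i-1}$, the vector $\rv w_i$ is
uniform on the unit sphere of their orthogonal complement, which has dimension
$\tau-i+1$. This complement contains a subspace of dimension $n-i+1$ on which
the last $m$ coordinates vanish. The squared distance from $\rv w_i$ to that
subspace is at least $\rv b_i$. It has the $\mathrm{Beta}(m,n-i+1)$ law, being
distributed as the share of $m$ coordinates in the squared norm of a standard
Gaussian vector in $\CC^{\tau-i+1}$. Consequently,
\[
t^m\,\Ex\bigl[e^{-ts_i\rv b_i}\bigm|\rv w_1,\dots,\rv w_{i-1}\bigr]
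\ge\frac{\Gamma(\tau-i+1)}{\Gamma(n-i+1)\Gamma(m)}
\int_0^t x^{m-1}\Bigl(1-\frac xt\Bigr)^{n-i}e^{-s_ix}\,dx .
\]
The right-hand side is deterministic, and it increases to
$s_i^{-m}\,\Gamma(\tau-i+1)/\Gamma(n-i+1)$ as $t\to\infty$. Applying this bound
for $i=\ell,\dots,1$ in turn, we obtain from~\eqref{eq:deltab} and~\eqref{eq:c}
that
\[
\liminf_{t\to\infty}\;t^{\ell m}\,\Ex\,e^{-t\delta(Y\rv U)}
\ge\frac1c\prod_{i\le\ell}s_i^{-m}.
\]
Fatou's lemma in~\eqref{eq:average} now gives the first inequality
in~\eqref{eq:squeeze}.
\end{IEEEproof}

\subsection{A Joint Estimate for the Large and Small Singular Values}
The next lemma bounds the mean of
\[
\psi(Y)=m\sum_{i\le\ell}\log s_i+\sum_{i>\ell}s_i .
\]

\begin{lem}\label{lem:mean}
Let $A\in\CC^{r\times n}$ be fixed, let $\rv H\in\CC^{r\times m}$ be standard
Gaussian, and let $\theta\ge m$. Then
\[
\Ex\,\psi([A\;\,\rv H])
\le(r-\ell)m+m\log\det(AA^\dag+\theta I_r)-(r-\ell)m\log\theta .
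\]
\end{lem}
\begin{IEEEproof}
Let $a_1\ge\dots\ge a_r$ be the eigenvalues of $AA^\dag$, so that $a_i=0$ for
$i>\ell$. The matrix $K=m(AA^\dag+mI_r)^{-1}$ has the nondecreasing eigenvalues
$k_i=m/(a_i+m)$, and $k_i=1$ for $i>\ell$. For $i\le\ell$, the inequality
$\log x\le x-1$ gives $m\log s_i\le k_is_i-m+m\log(a_i+m)$. Together with
Lemma~\ref{lem:trace}, this yields
\[
\psi(Y)\le\tr(KYY^\dag)-\ell m+m\sum_{i\le\ell}\log(a_i+m).
\]
For $\rv Y=[A\;\,\rv H]$ we have $\Ex\,\rv Y\rv Y^\dag=AA^\dag+mI_r$, so the
trace has mean $rm$. The last sum is at most
$\sum_{i\le\ell}\log(a_i+\theta)=\log\det(AA^\dag+\theta I_r)-(r-\ell)\log\theta$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:ub}}\label{app:proof}
Take any input that satisfies~\eqref{eq:power}, and let $f$ be the density of
$\rv Y$. The differential entropies $h(\rv Y)$ and $h(\rv Y\mid\rv X)$ are
finite, because the output has finite power and contains Gaussian noise. By
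Lemma~\ref{lem:mass}, $\Ex\log(q(\rv Y)/f(\rv Y))\le\int q-1\le0$. This is the
duality bound
\begin{equation}\label{eq:dual}
I(\rv X;\rv Y)\le\Ex[-\log q(\rv Y)]-h(\rv Y\mid\rv X).
\end{equation}
Since $\sum_{i\le\ell}s_i\le\|Y\|^2$, the definition~\eqref{eq:q} implies
\begin{equation}\label{eq:logq}
-\log q(Y)\le r\tau\log\pi+rn\log\beta+\log(c\kappa)
+\frac{\|Y\|^2}{\beta}+\psi(Y).
\end{equation}

Condition on $\rv X=X$, and let the $n\times n$ diagonal matrix $D$ contain the
ordered singular values of $X$. The rows of $\rv Y$ are independent centered
Gaussian vectors with covariance $I_\tau+X^\dag X$. Hence, after right
multiplication by a unitary matrix that depends only on $X$, the output is
distributed as
\[
\bigl[\,\rv G(I_n+D^2)^{1/2}\;\;\rv H\,\bigr],
\]
with $\rv G$ and $\rv H$ independent and standard Gaussian. This multiplication
changes neither the singular values nor the entropy. In particular,
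\[
h(\rv Y\mid\rv X=X)=r\tau\log(\pi e)+r\log\det(I_n+D^2),
\qquad
\Ex\bigl[\|\rv Y\|^2\bigm|\rv X=X\bigr]=r(\tau+\tr D^2).
\]
Insert these values into~\eqref{eq:logq}, and apply Lemma~\ref{lem:mean} with
$A=G(I_n+D^2)^{1/2}$ for each value $G$ of $\rv G$. We get
\begin{align*}
\Ex[-\log q(\rv Y)\mid\rv X=X]-h(\rv Y\mid\rv X=X)
\le{}&-r\tau+rn\log\beta+\log(c\kappa)+\frac{r(\tau+\tr D^2)}{\beta}\\
&+(r-\ell)m(1-\log\theta)-r\log\det(I_n+D^2)\\
&+m\,\Ex\log\det\bigl(\rv G(I_n+D^2)\rv G^\dag+\theta I_r\bigr)\\
={}&\tau u_\theta(\rho)+g_\theta(D,0).
\end{align*}

Finally, average over $\rv X$. By~\eqref{eq:power},
$\Ex\tr\rv D^2\le\tau\rho$. So, for every $\lambda\ge0$, \eqref{eq:dual} gives
\[
I(\rv X;\rv Y)\le\tau u_\theta(\rho)+\Ex\,g_\theta(\rv D,\lambda)
\le\tau u_\theta(\rho)+\sup_{D\in\mathcal D}g_\theta(D,\lambda).
\]
The last step holds because $\rv D$ lies in the closure of $\mathcal D$ and
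$g_\theta(\cdot,\lambda)$ is continuous. Dividing by $\tau$, and taking the
supremum over inputs and the infimum over $\lambda$, we
obtain~\eqref{eq:bound}.

\end{document}
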